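\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cof}{\langle\mathrm{Cof}\rangle}
\newcommand{\ot}{\otimes}

\begin{document}

\title[The Baum--Connes decomposition by averaging]
{The Baum--Connes decomposition for discrete quantum groups with torsion by averaging}
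\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Arano--Skalski adjunction and of the resulting
decomposition of the equivariant Kasparov category of a compact quantum group.
The main tool is a finite sum which turns an equivariant operator into one that
also commutes with a given finite dimensional algebra. Applied to Fredholm
operators it gives the adjunction, and applied to a projection it shows that
there are only countably many finite dimensional actions. We then derive the
applications to the UCT and to the quantum Rosenberg Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Meyer and Nest \cite{MN} expressed the Baum--Connes conjecture in terms of a
complementary pair of subcategories of the equivariant Kasparov category. Meyer
\cite{Mey} extended this approach to torsion-free discrete quantum groups, and
proposed to describe torsion by the actions of the compact dual $\G$ on finite
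dimensional C*-algebras $D$.

Arano and Skalski \cite{AS} proved that these actions give a complementary pair
for every countable discrete quantum group. Their central result is the adjunction
\begin{equation}\label{eq:main}
KK^{\G}(D\ot A,B)\cong KK(A,D^{\op}\rtimes\G\ltimes B),
\end{equation}
from which they deduce the decomposition of $KK^{\G}$, a permanence result for the
Universal Coefficient Theorem (UCT), and a quantum version of the Rosenberg
Conjecture. They first show that the two-sided crossed product is exact and Morita
invariant. Then they construct a unit and a counit, and verify the two triangle
identities by computations with modular data and Haar weights. To count the
algebras $D$ they pass to $Q$-systems and use a finiteness theorem from subfactor
theory \cite{IK}. The only other proof of \eqref{eq:main} known to us, by
De Commer, Martos and Nest \cite{DMN}, uses cocycle crossed products and treats
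simple $D$.

In this paper we prove all these results, in the generality of \cite{AS}, from one
elementary fact. There are $a_1,\dots,a_n\in D$ with $\sum a_ia_i^*=1$ such that
$\sum a_iTa_i^*$ is equivariant and commutes with $D$ whenever $T$ is equivariant.
So the Fredholm operator of a cycle may be assumed to commute with both $\G$ and
$D$, and then the two sides of \eqref{eq:main} have the same cycles. No unit has to
be constructed, no triangle identity has to be checked, and the right adjoint is
triangulated for formal reasons. The same sum replaces the appeal to subfactor
theory. We obtain the right adjoint as a commutant. Modular theory is used only in
Proposition~\ref{prop:crossed}, which identifies this commutant with the algebra in
\eqref{eq:main}, and the decomposition does not depend on that proposition.

The ingredients have well-known antecedents. For $D=\CC$ our argument is the usual
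proof of the Green--Julg theorem; see \cite{Ech} for groups and \cite{Ver} for
quantum groups. Lemma~\ref{lem:av} expresses the separability of a $Q$-system
\cite{Lon}. Lemma~\ref{lem:mod} is a case of the description of a C*-category by a
generator \cite[Proposition 2.3]{AV}, which is also used in \cite{AKK}. The proof of
Lemma~\ref{lem:count} adapts Christensen's perturbation method \cite{Chr}. Our
module $X_B$ is the counit bimodule of \cite{AS}, and our applications follow the
outline of that paper. No result of \cite{AS} is used in the proofs.

Section~2 fixes notation and states the general results we need. Section~3
introduces the averaging and the crossed product, and Section~4 proves the
adjunction. The decomposition and the UCT are treated in Section~5, and
quasidiagonality in Section~6.

\section{Preliminaries}

\subsection{Quantum groups}

Throughout, $\Gamma$ is a countable discrete quantum group and $\G$ is its compact
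dual; see \cite{NT,DC}. We use the reduced algebra $C(\G)=C^*_r(\Gamma)$, acting on
$H=L^2(\G)$, with Haar state $h$ and unitary antipode $R$. Square brackets denote
closed linear spans. A \emph{$\G$-algebra} is a separable C*-algebra $B$ with an
injective coaction $\beta\colon B\to C(\G)\ot B$ such that
$[\beta(B)(C(\G)\ot1)]=C(\G)\ot B$. Hilbert modules are countably generated.

Let $E$ be an equivariant Hilbert $B$-module \cite{BS}, with coaction
$\delta\colon E\to C(\G)\ot E$. An adjointable operator $T$ between such modules is
\emph{equivariant} if $\delta T=(1\ot T)\delta$, and then so is $T^*$. The formula
$\ad(T)\delta(\xi)=\delta(T\xi)$ defines a $*$-homomorphism
$\ad\colon\cL(E)\to\cL(C(\G)\ot E)$. The map
\[T\mapsto T^{\G}=(h\ot\id)\ad(T)\]
is a conditional expectation of $\cL(E)$ onto the equivariant operators, and it
preserves $\cK(E)$. A unitary representation $U$ of $\G$ on a Hilbert space $K$
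gives the coaction $k\mapsto U^*(1\ot k)$. We give $K\ot E$ the coaction
$k\ot\xi\mapsto U_{12}^*\,(k_2\ot\delta(\xi)_{13})$.

The regular representations $W,V\in M(C(\G)\ot\cK(H))$ are defined by
\[W^*(a\ot x)=\Delta(x)(a\ot1),\qquad V(a\ot x)=\Delta^{\op}(x)(a\ot1).\]
They satisfy $W^*(1\ot y)W=\Delta(y)$ and $V(1\ot y)V^*=\Delta^{\op}(y)$ for
$y\in C(\G)$. \emph{The space $H$ always carries the representation $V$}, which
contains every irreducible representation. The slices $(\omega\ot\id)(W)$ span a
dense subspace of $c_0(\Gamma)$, which by the Peter--Weyl theorem is the algebra of
equivariant compact operators on $H$.

The crossed product $\G\ltimes B=[(c_0(\Gamma)\ot1)\beta(B)]\subset\cK(H\ot B)$ is
also the enveloping C*-algebra of the algebraic crossed product
\cite[Section 5]{DC}. Moreover
\begin{equation}\label{eq:fix}
\G\ltimes B=\{T\in\cK(H\ot B): T\text{ is equivariant}\}.
\end{equation}
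Indeed, $\beta(B)$ consists of equivariant operators, so it suffices to apply
$T\mapsto T^{\G}$ to the equality $\cK(H\ot B)=[\beta(B)(\cK(H)\ot1)\beta(B)]$.

The letter $D$ always denotes a nonzero finite dimensional $\G$-algebra, with
coaction $\alpha(d)=d_{(-1)}\ot d_{(0)}$ and dimension $n$. Fix a faithful
invariant state $\varphi$ on $D$, for instance $(h\ot\psi)\alpha$ with $\psi$
faithful. Let $L$ be the space $D$ with the inner product $\varphi(d^*d')$ and with
$D$ acting by left multiplication. It carries the representation $U$ given by
$U^*(a\ot d)=\alpha(d)(a\ot1)$, and $U^*(1\ot d)U=\alpha(d)$.

On $L$ and on $H$ write $J$ for the modular conjugation and $j(T)=JT^*J$. The
canonical implementation of an action with an invariant state is fixed by the
anti-automorphism $R\ot j$ \cite[Proposition 2.4]{Vaes}. For the actions $\alpha$,
$\Delta$ and $\Delta^{\op}$ this reads
\begin{equation}\label{eq:R}
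(R\ot j)(U)=U,\qquad (R\ot j)(W)=W,\qquad (R\ot j)(V)=V.
\end{equation}

\subsection{Triangulated categories}

The categories $KK$ and $KK^{\G}$ are triangulated and have countable direct sums,
given by $c_0$-sums \cite{MN,NV}. A \emph{localizing} subcategory is a full
triangulated subcategory closed under countable direct sums. Two localizing
subcategories $(\cP,\cN)$ are \emph{complementary} if there are no nonzero
morphisms from $\cP$ to $\cN$ and every object $B$ lies in a distinguished triangle
\[P(B)\to B\to N(B)\to SP(B),\qquad P(B)\in\cP,\quad N(B)\in\cN.\]
Such a triangle is unique up to isomorphism. As in \cite{AS}, we use the following
general theorem.

\begin{thm}[{\cite[Theorem 3.31]{Mey}}]\label{thm:Meyer}
Let $\cT$ and $\cS$ be triangulated categories with countable direct sums. Let
$F_i\colon\cT\to\cS$ be countably many triangulated functors which preserve
countable direct sums and have left adjoints $F_i^\dagger$. Let $\cP$ be the
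localizing subcategory generated by the images of the $F_i^\dagger$, and let $\cN$
consist of the objects annihilated by all $F_i$. Then $(\cP,\cN)$ is complementary.
\end{thm}

The separable C*-algebras satisfying the UCT form a localizing subcategory $\cB$ of
$KK$, which contains all separable type I algebras \cite{RS,MN}.

\section{Averaging and crossed products}

A \emph{$(D,B)$-module} is an equivariant Hilbert $B$-module $E$ with a unital
$*$-representation of $D$ such that $\delta(d\xi)=\alpha(d)\delta(\xi)$. A
\emph{morphism} of such modules is an equivariant adjointable operator commuting
with $D$. Adjoints of morphisms are morphisms. We write $\cL^\natural$ for spaces of
morphisms and $\cK^\natural$ for spaces of compact morphisms.

If $E$ is any equivariant Hilbert $B$-module, then $L\ot E$ is a $(D,B)$-module,
with $D$ acting on $L$. If $T$ is equivariant, then $1\ot T$ is a morphism.

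\begin{lem}\label{lem:av}
There is a basis $a_1,\dots,a_n$ of $D$ with $\sum_i a_ia_i^*=1$ such that the
following hold for every $\G$-algebra $B$ and every $(D,B)$-module $E$.
\begin{enumerate}
\item The multiplication $m\colon L\ot E\to E$ is a morphism, and there is an
isometric morphism $v\colon E\to L\ot E$.
\item If $T\in\cL(E)$ is equivariant, then $\Phi(T)=\sum_i a_iTa_i^*$ is a
morphism, and
\begin{equation}\label{eq:comm}
\Phi(T)-T=\sum_i (a_iT-Ta_i)a_i^*.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Take an orthonormal basis $e_1=1,e_2,\dots,e_n$ of $L$. Put
$z=\sum_i e_ie_i^*\geq1$ and $a_i=z^{-1/2}e_i$. The map $m$ is equivariant and
$D$-linear by the definition of a $(D,B)$-module, and it has the adjoint
$m^*\xi=\sum_i e_i\ot e_i^*\xi$. Thus $mm^*$ is multiplication by $z$, and
\[v=m^*(mm^*)^{-1/2}\colon\ \xi\mapsto\sum_i e_i\ot a_i^*\xi\]
is an isometric morphism. Now $\Phi(T)=v^*(1\ot T)v$ is a composition of morphisms.
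Equation \eqref{eq:comm} follows from $\sum_i a_ia_i^*=1$.
\end{proof}

\begin{df}
For a $\G$-algebra $B$, consider the $(D,B)$-module $X_B=L\ot H\ot B$ and put
\[F_D(B)=\cK^\natural(X_B)\subset\cK(L\ot H)\ot B.\]
\end{df}

By Lemma~\ref{lem:av}, $F_D(B)$ is the range of the conditional expectation
$T\mapsto\Phi(T^{\G})$ on $\cK(L\ot H)\ot B$. These expectations commute with
$\id\ot f$ for every equivariant $*$-homomorphism $f$, so $F_D$ is a functor on
$\G$-algebras. The same description gives
\begin{equation}\label{eq:sums}
F_D\Big(\bigoplus_k B_k\Big)=\bigoplus_k F_D(B_k),\qquad
F_D(B\ot A)=F_D(B)\ot A
\end{equation}
when $\G$ acts trivially on $A$. By \eqref{eq:fix}, $F_{\CC}(B)=\G\ltimes B$.

We now compare $F_D(B)$ with the two-sided crossed product
$D^{\op}\rtimes\G\ltimes B$ of \cite{AS}. The latter is the enveloping C*-algebra of
the $*$-algebra spanned by products $d^{\op}xb$, with $d\in D$, with $x$ a finitely
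supported element of $c_0(\Gamma)$, and with $b$ in the algebraic core of $B$. In
this algebra $D^{\op}$ commutes with $B$, and the remaining commutation rules are
the slices in the first leg of
\begin{equation}\label{eq:cov}
(1\ot b)W=W\beta(b),\qquad
W(1\ot d^{\op})=\big(R(d_{(-1)})\ot d_{(0)}^{\op}\big)W.
\end{equation}
The products $xb$ define a $*$-homomorphism
$\kappa\colon\G\ltimes B\to D^{\op}\rtimes\G\ltimes B$, and
$D^{\op}\kappa(\G\ltimes B)$ spans a dense subspace.

\begin{prop}\label{prop:crossed}
There is an isomorphism $D^{\op}\rtimes\G\ltimes B\cong F_D(B)$, natural in $B$.
Moreover, $F_D(B)$ embeds in $M_n(\G\ltimes B)$.
\end{prop}

\begin{proof}
Let $\G\ltimes B$ act on the last two factors of $X_B=L\ot H\ot B$. By
\eqref{eq:fix} it acts by compact morphisms. Put
\[\pi(d^{\op})=j(d_{(0)})\ot j(d_{(-1)})\ot1.\]
This is a $*$-representation of $D^{\op}$ commuting with $D$ and with $\beta(B)$.
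Applying $R\ot j$ to $W^*(1\ot y)W=\Delta(y)$ and using \eqref{eq:R} gives
$W(1\ot j(y))W^*=(R\ot j)\Delta(y)$. Hence the second relation in \eqref{eq:cov}
holds; the first already holds in $\G\ltimes B$. To see that $\pi(d^{\op})$ is
equivariant, put $t=1\ot d_{(0)}\ot d_{(-1)}$. Then
\[U_{12}^*\,t\,U_{12}=d_{(-1)}\ot d_{(0)}\ot d_{(-2)}=V_{13}\,t\,V_{13}^*,\]
so $t$ commutes with $U_{12}V_{13}$. Applying $R\ot j\ot j$, we find that
$j(d_{(0)})\ot j(d_{(-1)})$ commutes with $V_{13}U_{12}$, which is the
representation of $\G$ on $L\ot H$. We have thus obtained a natural
$*$-homomorphism $\pi\colon D^{\op}\rtimes\G\ltimes B\to F_D(B)$.

Let $\iota\colon H\ot B\to X_B$ be the equivariant isometry $\xi\mapsto1\ot\xi$.
Invariance of $\varphi$ gives $\iota^*\pi(d^{\op})\iota=\varphi(d)1$. So if
$f_1,\dots,f_n$ is an orthonormal basis of $D^{\op}$ for the state
$d^{\op}\mapsto\varphi(d)$, then the operators $s_k=\pi(f_k)\iota$ are equivariant
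isometries with orthogonal ranges. These ranges span $X_B$, as one sees by applying
$J\ot J$ to the equality $[\alpha(D)(H\ot1)]=H\ot L$. Thus $\sum_k s_ks_k^*=1$. By
\eqref{eq:fix}, $T\mapsto(s_k^*Ts_l)_{k,l}$ embeds $F_D(B)$ in $M_n(\G\ltimes B)$,
and the formula
\[\sigma(T)=\sum_k f_k\,\kappa(s_k^*T\iota)\]
defines a bounded linear map $\sigma\colon F_D(B)\to D^{\op}\rtimes\G\ltimes B$.

For $y\in\G\ltimes B$ we have $\pi(f_k\kappa(y))\iota=s_ky$. This shows that
$\sigma\pi$ fixes each $f_k\kappa(y)$, so $\sigma\pi=\id$. It also gives
$\pi(\sigma(T))\iota=\sum_k s_ks_k^*T\iota=T\iota$. A morphism of $X_B$ is determined
by its composition with $\iota$, since $D\,\iota(H\ot B)$ spans $X_B$. Hence
$\pi\sigma=\id$.
\end{proof}

\section{Adjunction}

Fix $D$ and $B$, and abbreviate $X=X_B$ and $Z=F_D(B)$.

\subsection{Modules}

If $M$ is a Hilbert $Z$-module, then $M\ot_ZX$ is a $(D,B)$-module, with $\G$ and
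$D$ acting on $X$. If $E$ is a $(D,B)$-module, then $M_E=\cK^\natural(X,E)$ is a
Hilbert $Z$-module with inner product $\langle S,T\rangle=S^*T$. It is separable,
hence countably generated. Morphisms of $E$ act on $M_E$ by composition. These two
constructions are inverse to each other.

\begin{lem}\label{lem:mod}
Let $E$ be a $(D,B)$-module and let $M$ be a Hilbert $Z$-module.
\begin{enumerate}
\item The map $M_E\ot_ZX\to E$, $T\ot\xi\mapsto T\xi$, is a unitary morphism.
\item The action of $\cL^\natural(E)$ on $M_E$ takes $\cK^\natural(E)$ onto
$\cK(M_E)$.
\item The map $M\to M_{M\ot_ZX}$, $\mu\mapsto(\xi\mapsto\mu\ot\xi)$, is unitary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map is isometric, equivariant and $D$-linear, so we need only show that
$[M_EX]=E$. The finite dimensional irreducible subcomodules of $E$ span a dense
subspace. Each of them is the range of a bounded equivariant map $t\colon H\to E$
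of finite rank, because $H$ contains every irreducible representation. The operator
$\tilde t\colon H\ot B\to E$, $x\ot b\mapsto t(x)b$, is compact and equivariant.
Therefore $m(1\ot\tilde t)$ belongs to $M_E$, and its range contains $t(H)B$.

For the other parts, let $N\subset M_E$ be a closed submodule with $[NX]=E$. Then
the C*-algebra $[NN^*]\subset\cK^\natural(E)$ acts nondegenerately on $E$. So an
approximate unit $(u_\lambda)$ of it satisfies
\begin{equation}\label{eq:au}
\|u_\lambda T-T\|\to0\quad\text{for every compact operator $T$ with values in $E$.}
\end{equation}

(2) Take $N=M_E$. Then $[NN^*]$ is an ideal of $\cK^\natural(E)$, so by
\eqref{eq:au} it equals $\cK^\natural(E)$. Finally, $ST^*$ acts on $M_E$ as the rank
one operator $\theta_{S,T}$.

(3) Put $E=M\ot_ZX$ and $T_\mu\xi=\mu\ot\xi$. Each $T_\mu$ is a morphism and
$T_\mu^*T_\nu=\langle\mu,\nu\rangle\in Z\subset\cK(X)$. Thus $T_\mu$ is compact, and
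$M$ is identified with a closed submodule $N\subset M_E$ such that $[NX]=E$. For
$T\in M_E$ we have $u_\lambda T\in[NN^*T]\subset[NZ]=N$. Hence $T\in N$ by
\eqref{eq:au}.
\end{proof}

\subsection{Cycles}

The commuting actions of $D$ and $Z$ give an equivariant $*$-homomorphism
$D\ot Z\to\cK(X)$, where $\G$ acts trivially on $Z$. Let
$\varepsilon_B\in KK^{\G}(D\ot Z,B)$ be the class of the cycle $(X,0)$.

\begin{thm}[{\cite[Theorem 4.5]{AS}}]\label{thm:adj}
For every separable C*-algebra $A$ and every $\G$-algebra $B$, the map
\[\Theta\colon KK(A,F_D(B))\to KK^{\G}(D\ot A,B),\qquad
x\mapsto\varepsilon_B\circ(1_D\ot x),\]
is an isomorphism. The functor $F_D\cong D^{\op}\rtimes\G\ltimes\,\cdot\,$ extends to
a triangulated functor $KK^{\G}\to KK$ which is right adjoint to $D\ot\,\cdot\,$ and
preserves countable direct sums.
\end{thm}

\begin{proof}
The map $\Theta$ is natural in $A\in KK$, and $A$ is a retract of its unitization in
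$KK$. So we may assume that $A$ is unital. Compressing a cycle by the image of the
unit does not change its class, and commutes with evaluating a homotopy at its ends.
Hence on both sides we may use only cycles and homotopies with unital
representations. On such cycles $\Theta$ is given by
\begin{equation}\label{eq:cycles}
(M,T)\mapsto(M\ot_ZX,\,T\ot1).
\end{equation}

Let $(E,T)$ be an equivariant cycle for $(D\ot A,B)$. Then $E$ is a $(D,B)$-module,
and the grading and the elements of $A$ act by morphisms. Call the cycle
\emph{strict} if $T$ is a morphism as well. In that case the operators $T-T^*$,
$T^2-1$ and $Ta-aT$, for $a\in A$, lie in $\cK^\natural(E)$, so $(M_E,T)$ is a cycle
for $(A,Z)$ by Lemma~\ref{lem:mod}(2). By the rest of that lemma,
\eqref{eq:cycles} is a bijection from cycles for $(A,Z)$ onto strict cycles, both
taken up to unitary equivalence. Under this bijection compact perturbations
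correspond to compact perturbations.

Every equivariant cycle $(E,T)$ has a strict compact perturbation. Indeed,
$\ad(T)-1\ot T$ lies in $C(\G)\ot\cK(E)$ by the definition of a cycle, so $T^{\G}-T$
is compact. In particular $T^{\G}$ commutes with $D$ modulo compact operators. By
Lemma~\ref{lem:av}(2), the odd operator $\Phi(T^{\G})$ is a morphism and differs
from $T^{\G}$ by a compact operator. This proves that $\Theta$ is surjective.

For injectivity, take a homotopy between the images of two cycles $x_0,x_1$, and
apply the last two paragraphs to the $\G$-algebra $B[0,1]$. By \eqref{eq:sums} we
have $F_D(B[0,1])=Z[0,1]$. So after a compact perturbation the homotopy is the image
of a cycle $y$ for $(A,Z[0,1])$. The map \eqref{eq:cycles} commutes with evaluation
at $t\in[0,1]$. Thus, for $t=0,1$, the images of $y_t$ and $x_t$ agree up to unitary
equivalence and compact perturbation. Both images are strict, so the same holds for
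$y_t$ and $x_t$. Hence $[x_0]=[y_0]=[y_1]=[x_1]$.

By the Yoneda lemma, $B\mapsto F_D(B)$ now becomes a right adjoint of
$D\ot\,\cdot\,$ with counit $\varepsilon$. The homomorphisms
$D\ot F_D(B)\to\cK(L\ot H)\ot B$ are natural in $B$, so this adjoint sends an
equivariant $*$-homomorphism $f$ to $F_D(f)$. It therefore preserves countable direct
sums, by \eqref{eq:sums}. It is triangulated, as is any adjoint of a triangulated
functor \cite[Lemma 5.3.6]{Nee}.
\end{proof}

A functor on $KK^{\G}$ is determined by its values on equivariant $*$-homomorphisms
\cite[Theorem 4.4]{NV}. So by Proposition~\ref{prop:crossed} our right adjoint is the
functor considered in \cite{AS}.

\section{Decomposition and application to the UCT}

To apply Theorem~\ref{thm:Meyer} we need a countable family of functors. This is the
second use of the averaging.

\begin{lem}\label{lem:count}
Up to equivariant isomorphism there are only countably many finite dimensional
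$\G$-algebras.
\end{lem}

\begin{proof}
There are countably many classes of finite dimensional unitary representations of
$\G$. So we may fix one, say $L$ of dimension $n$, and count the algebras $D$ whose
GNS space is equivalent to $L$. Choose one algebra in each isomorphism class and
represent it covariantly on $L$. The basis from Lemma~\ref{lem:av} is then a point of
$B(L)^n$, which determines the algebra and its action. It suffices to show that these
points form a discrete set, since $B(L)^n$ is separable.

Suppose that the bases $(a_i^{(k)})_i$ of $D_k$ converge to the basis $(a_i)_i$ of
$D$. Regard $D$ as a $(D,D)$-module, let $v\colon D\to L\ot D$ be the isometry of
Lemma~\ref{lem:av}, and put $p=vv^*$. The module $L\ot D$ is also a $(D_k,D)$-module,
with $D_k$ acting on $L$. By Lemma~\ref{lem:av} the positive operator
\[\Phi_k(p)=\sum_i(a_i^{(k)}\ot1)\,p\,(a_i^{(k)}\ot1)^*\]
is equivariant and commutes with $D_k$. These operators converge to $\Phi(p)=p$.
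Hence their spectral projections $p_k$ for $(1/2,\infty)$ are equivariant, commute
with $D_k$, and converge to $p$.

For large $k$ the operators $v_k=p_kv(v^*p_kv)^{-1/2}$ are equivariant isometries,
and $v_k\to v$. We have $v_kv_k^*\leq p_k$, and both sides tend to $p$, so
$v_kv_k^*=p_k$ for large $k$. Therefore
\[\theta_k\colon D_k\to\cL(D)=D,\qquad \theta_k(d)=v_k^*(d\ot1)v_k,\]
is an equivariant $*$-homomorphism. Since
$\theta_k(a_i^{(k)})\to v^*(a_i\ot1)v=a_i$, it eventually maps a basis to a basis.
Thus $D_k\cong D$, and so $D_k=D$, for large $k$.
\end{proof}

Let $\Cof$ be the localizing subcategory of $KK^{\G}$ generated by all $D\ot A$, with
trivial action on $A$. Let $\cN$ consist of those $B$ for which
$D^{\op}\rtimes\G\ltimes B\cong F_D(B)$ is $KK$-contractible for every $D$.

\begin{thm}[{\cite[Corollary 5.1]{AS}}]\label{thm:dec}
The pair $(\Cof,\cN)$ is complementary in $KK^{\G}$.
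\end{thm}

\begin{proof}
By Theorem~\ref{thm:adj} and Lemma~\ref{lem:count}, Theorem~\ref{thm:Meyer} applies
to the functors $F_D$.
\end{proof}

We write $P(B)\to B\to N(B)$ for the resulting triangle. Following \cite{Mey}, we
call $\Gamma$ \emph{torsion-free} if every $D$ is equivariantly Morita equivalent to
some $\CC^k$ with the trivial action.

\begin{thm}[{\cite[Theorem 5.2]{AS}}]\label{thm:UCT}
Let $B$ be a $\G$-algebra. Then $P(B)$ satisfies the UCT in each of the following
cases:
\begin{enumerate}
\item $F_D(B)$ satisfies the UCT for every $D$;
\item $\Gamma$ is torsion-free and $\G\ltimes B$ satisfies the UCT.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\cT\subset KK^{\G}$ be the localizing subcategory of objects which every
$F_D$ sends into $\cB$. For finite dimensional $D$ and $D'$, the algebra $F_{D'}(D)$
consists of compact operators on a Hilbert space, so it is a $c_0$-sum of elementary
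C*-algebras. Hence $F_{D'}(D\ot A)=F_{D'}(D)\ot A$ lies in $\cB$ whenever $A$ does.
The adjunctions of Theorem~\ref{thm:adj} thus restrict to adjunctions between $\cB$
and $\cT$.

Applied to these, Theorem~\ref{thm:Meyer} gives a triangle $P\to B\to N$ in which
$N\in\cN$ and $P$ lies in the localizing subcategory generated by the $D\ot A$ with
$A\in\cB$. By uniqueness, $P\cong P(B)$. Forgetting the action preserves triangles
and direct sums and sends these generators into $\cB$. So $P(B)\in\cB$.

(2) If $D$ is Morita equivalent to $\CC^k$, then the functors $D\ot\,\cdot\,$ and
$\CC^k\ot\,\cdot\,$ are isomorphic, and so are their right adjoints. Hence $F_D(B)$
is $KK$-equivalent to $(\G\ltimes B)^k$, and (1) applies.
\end{proof}

\begin{df}[\cite{AS}]
The quantum group $\Gamma$ has the \emph{$\Cof$-Baum--Connes property} if
$P(B)\to B$ is a non-equivariant $KK$-equivalence for every $\G$-algebra $B$.
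\end{df}

\begin{cor}[{\cite[Corollary 5.5]{AS}}]\label{cor:UCT}
Suppose that $\Gamma$ has the $\Cof$-Baum--Connes property and acts on a separable
C*-algebra $A$. The reduced crossed product $\Gamma\ltimes A$ satisfies the UCT if
$A$ is of type I, and also if $\Gamma$ is torsion-free and $A$ satisfies the UCT. In
particular $C^*_r(\Gamma)$ satisfies the UCT.
\end{cor}

\begin{proof}
Give $B=\Gamma\ltimes A$ the dual action. Then $\G\ltimes B\cong\cK(H)\ot A$ by
Baaj--Skandalis duality \cite{BS2}. If $A$ is of type I, then so is
$M_n(\G\ltimes B)$, and so is its subalgebra $F_D(B)$ from
Proposition~\ref{prop:crossed}. In both cases Theorem~\ref{thm:UCT} shows that $P(B)$
satisfies the UCT, and $B$ is $KK$-equivalent to $P(B)$.
\end{proof}

\section{The quantum Rosenberg Conjecture}

For an irreducible unitary representation $u=(u_{ij})$ of $\G$, the corresponding
block of the coproduct of $x\in\ell^\infty(\Gamma)\subset B(H)$ is $u(1\ot x)u^*$. So
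a state $\omega$ on $\ell^\infty(\Gamma)$ is a left invariant mean if and only if
\begin{equation}\label{eq:mean}
\omega\Big(\sum_p u_{ip}\,x\,u_{jp}^*\Big)=\delta_{ij}\,\omega(x)
\end{equation}
for all $u,i,j,x$. Such a state exists exactly when $\Gamma$ is amenable \cite{DQV}.
For groups, the first part of the next theorem is due to Rosenberg \cite{Ros} and the
second to Tikuisis, White and Winter \cite{TWW}.

\begin{thm}[{\cite[Theorem 6.1]{AS}}]
Let $\Gamma$ be a countable discrete quantum group.
\begin{enumerate}
\item If $C^*_r(\Gamma)$ is quasidiagonal, then $\Gamma$ is amenable.
\item If $\Gamma$ is amenable and unimodular and has the $\Cof$-Baum--Connes
property, then $C^*_r(\Gamma)$ is quasidiagonal.
\item For $0<q<1$ the dual of $SU_q(2)$ is amenable, but its reduced C*-algebra is
not quasidiagonal.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A unital quasidiagonal C*-algebra has an amenable trace \cite[Chapter 7]{BO}.
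That is, there is a state $\omega$ on $B(H)$ with $\omega(ax)=\omega(xa)$ for all
$a\in C(\G)$ and $x\in B(H)$. The set $I=\{a\in C(\G):\omega(a^*a)=0\}$ is a closed
ideal, and $\omega(xa)=0$ for $a\in I$ by the Cauchy--Schwarz inequality. The left
side of \eqref{eq:mean} equals $\omega(x\sum_p u_{jp}^*u_{ip})$. So it suffices to
show that $\bar u=(u_{ij}^*)$ is unitary modulo $I$.

In a suitable orthonormal basis there are $q_i>0$ such that the matrix
$w=((q_i/q_j)^{1/2}u_{ij}^*)$ is unitary \cite[Section 1.4]{NT}. Put
$t_{ij}=\omega(u_{ij}^*u_{ij})=\omega(u_{ij}u_{ij}^*)$. Unitarity of $u$ shows that
all row and column sums of $(t_{ij})$ are $1$. Unitarity of $w$ gives
$\sum_j t_{ij}q_i/q_j=1$. Consequently
\[\sum_{i,j}t_{ij}\Big(\frac{q_i}{q_j}-1-\log\frac{q_i}{q_j}\Big)=0.\]
The bracket is positive unless $q_i=q_j$. So $u_{ij}\in I$ whenever $q_i\neq q_j$,
and $\bar u=w$ modulo $I$.

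(2) The algebra $C^*_r(\Gamma)$ is nuclear because $\Gamma$ is amenable \cite{BT}.
Its Haar state is a faithful trace because $\Gamma$ is unimodular. It satisfies the
UCT by Corollary~\ref{cor:UCT}. A separable nuclear C*-algebra which satisfies the
UCT and has a faithful trace is quasidiagonal \cite{TWW}.

(3) The quantum group $SU_q(2)$ is coamenable \cite{Ban}, so its dual is amenable and
its reduced and universal C*-algebras agree. The standard generators satisfy
$a^*a+c^*c=1$, $aa^*+q^2c^*c=1$ and $\|c\|=1$ \cite{Wor}. Thus $aa^*$ is invertible
and $a^*a$ is not, so $a^*(aa^*)^{-1/2}$ is a proper isometry. A quasidiagonal
C*-algebra contains none.
\end{proof}

\begin{rem}
The unitarity of $\bar u$ modulo $I$ is the known fact that traces factor through the
Kac quotient; see \cite[Appendix]{Sol} and \cite{And}. This step is needed when
$\Gamma$ is not unimodular, because the identity $\sum_p u_{jp}^*u_{ip}=\delta_{ij}$
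can then fail in $C(\G)$ itself.
\end{rem}

\end{document}
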